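\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Sur}{\mathsf{Sur}}
\newcommand{\ok}{\mathrm{ok}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Universality of the extinction behaviour for\\ many competing continuous-state populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $d$ populations with pairwise power-law competition, driven by Brownian motions and spectrally positive stable processes. For $d=2$, explicit inequalities between the exponents decide, outside critical cases, whether extinction in finite time is certain. We determine the phase diagrams that occur for a large fixed $d$. When one population can die out and $k$ self-regulation exponents vary over a cube, the possible survival regions are exactly the $F_\sigma$ sets. Arbitrarily complicated patterns also occur among noncritical exponents, so no finite list of elementary inequalities is correct even almost everywhere. For rational data, almost sure extinction is undecidable.
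\end{abstract}

\section{Introduction and main results}

A population is said to become \emph{extinct} if it reaches $0$ in finite time, and \emph{extinguished} if it tends to $0$ without reaching it. For continuous-state branching processes, Grey's integral test \cite{Grey} separates the two behaviours. For nonlinear branching, sharp conditions are given in \cite{LYZ,MYZ}, by test function arguments that go back to Chen's criteria \cite{Chen}.

The two-dimensional theory began with Ren, Xiong, Yang and Zhou \cite{RXYZ}, where one population suppresses another. Xiong, Yang and Zhou \cite{XYZ} treated mutual competition, with drifts $-\eta_1X^{\theta_1}Y^{\kappa_1}$ for $X$ and $-\eta_2Y^{\theta_2}X^{\kappa_2}$ for $Y$. Let $\theta_1\ge1>\theta_2$, and let $p,q$ be the leading exponents of the autonomous terms of $X,Y$. They proved that $Y$ becomes extinct almost surely if
\begin{equation}\label{two}
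\theta_1>1+\frac{\kappa_2(q-\kappa_1)}{q+1-\theta_2}\qquad\text{and}\qquad p>\frac{\kappa_2q}{q+1-\theta_2},
\end{equation}
and with probability in $(0,1)$ if either inequality is reversed. Mutually enhancing pairs and predator--prey pairs have since been studied in \cite{XYZ2,XYZ3,JXXY}.

These results suggest a boundary classification for interacting populations in which finitely many inequalities separate the phases, apart from some critical hypersurfaces. We ask what such a classification can look like for more populations. For $i=1,\dots,d$ consider
\begin{equation}\label{sde}
\begin{aligned}
\dd X_i(t)={}&-\Big[a_{i1}X_i(t)^{p_{i1}+1}+\sum_{j\ne i}\eta_{ij}X_i(t)^{\theta_{ij}}X_j(t)^{\kappa_{ij}}\Big]\dd t\\
&+\big(2a_{i2}X_i(t)^{p_{i2}+2}\big)^{1/2}\dd B_i(t)+\big(a_{i3}X_i(t-)^{p_{i3}+\alpha_i}\big)^{1/\alpha_i}\dd L_i(t).
\end{aligned}
\end{equation}
The $B_i$ are Brownian motions. The $L_i$ are centred pure jump L\'evy processes with L\'evy measures $\mu_i(\dd z)=\frac{\alpha_i(\alpha_i-1)}{\Gamma(\alpha_i)\Gamma(2-\alpha_i)}z^{-1-\alpha_i}\dd z$ on $(0,\infty)$. All these processes are independent. For $d=2$ the generator $\mathcal L$ of \eqref{sde} is that of the system in \cite{XYZ}.

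The \emph{coefficients} are the numbers $a_{i1},\eta_{ij}>0$, $a_{i2},a_{i3}\ge0$ and $\alpha_i\in(1,2)$, and we assume $a_{i2}+a_{i3}>0$. The \emph{exponents} form a vector
\[
\pi=(p_{il},\theta_{ij},\kappa_{ij})\in\mathcal P:=(0,\infty)^{3d+2d(d-1)}.
\]
The equation is locally Lipschitz in $(0,\infty)^d$, and its coordinates are nonnegative supermartingales, so they do not explode. Hence for each initial state $x\in(0,\infty)^d$ it has a unique solution up to
\[
\tau:=\lim_{n\to\infty}\inf\{t:\min_iX_i(t)\le1/n\},
\]
the time of the first extinction. On $\{\tau=\infty\}$ all populations are extinguished, by \eqref{occ} below. For given coefficients define the two phases
\[
\Ext:=\{\pi:\PP_x\{\tau<\infty\}=1\text{ for all }x\},\qquad
\Sur:=\{\pi:\PP_x\{\tau=\infty\}>0\text{ for all }x\}.
\]

We say that $\pi$ has \emph{one vulnerable population} if $\theta_{ij}\ge1$ for all $i<d$ and $j\neq i$. Then only $X_d$ can reach $0$, as in the setting of \eqref{two}. For $p\in[1,2]^k$, let $\pi[p]$ be the vector obtained from $\pi$ by replacing $(p_{11},\dots,p_{k1})$ with $p$.

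Our first theorem describes all phase diagrams in these $k$ exponents. Recall that an $F_\sigma$ set is a countable union of closed sets.

\begin{theorem}\label{T1}
For each $k\ge1$ there is $d_k$ with the following property. Fix $d\ge d_k$ and any coefficients. For a set $\Omega\subset[1,2]^k$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\Omega$ is an $F_\sigma$ set;
\item[\rm(b)] there is $\pi$ with one vulnerable population such that $\pi[p]\in\Sur$ for all $p\in\Omega$ and $\pi[p]\in\Ext$ for all $p\in[1,2]^k\setminus\Omega$.
\end{itemize}
\end{theorem}

For example, survival can be possible exactly when $p_{11}$ is rational, or exactly when $p_{11}$ lies in a prescribed Cantor set. The number of populations does not depend on $\Omega$.

A condition like \eqref{two} leaves out a null set of critical exponents, and one might hope that the complexity in Theorem \ref{T1} is confined to such a set. The next theorem shows that it is not. Interiors are taken in the full space $\mathcal P$.

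\begin{theorem}\label{T2}
For each $k\ge1$ there is $d_k'$ with the following property. Fix $d\ge d_k'$, any coefficients, and disjoint compact sets $\Omega_0,\Omega_1\subset[1,2]^k$. Then there is $\pi$ with one vulnerable population such that $\pi[p]$ is an interior point of $\Ext$ for every $p\in\Omega_0$, and an interior point of $\Sur$ for every $p\in\Omega_1$.
\end{theorem}

\begin{corollary}\label{C}
Fix $d\ge d_1'$ and any coefficients. No set definable in an o-minimal expansion of the real field agrees with $\Ext$ up to a Lebesgue null set. In particular, no finite Boolean combination of inequalities built from the exponents, real constants, arithmetic operations, $\exp$ and $\log$ characterizes almost sure extinction for almost every $\pi$.
\end{corollary}

The last theorem concerns algorithms. A set of integers is $\Pi^0_2$ if it has the form $\{n:\forall u\,\exists v\,R(n,u,v)\}$ with $R$ decidable.

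\begin{theorem}\label{T3}
There is $d_*$ with the following property. Fix $d\ge d_*$ and any coefficients with $a_{i1},\eta_{ij}$ rational. Then there are a rational $\pi$ and a $\Pi^0_2$-complete set $Q$ of positive integers such that $\pi[1+1/n]\in\Ext$ for $n\in Q$ and $\pi[1+1/n]\in\Sur$ for $n\notin Q$. In particular, neither the rational points of $\Ext$ nor those of $\Sur$ can be enumerated by an algorithm.
\end{theorem}

\begin{remark}
(i) By Theorem \ref{T3}, every sound method whose certificates can be checked by an algorithm misses some rational systems in each phase. This applies to Chen and Foster--Lyapunov criteria with any effectively verifiable class of test functions.

(ii) The dimensions in the theorems are large, and we have not tried to reduce them. We obtain nothing new for two or three populations.

(iii) In our examples the noise has lower order than the drift near $0$. Its role is to make the process irreducible. Almost sure extinction therefore requires control of every trajectory.
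\end{remark}

Undecidable stability problems are known for piecewise affine maps \cite{BBKPT}, constrained random walks \cite{Gam}, the Skorokhod problem with a given initial state \cite{GK}, polynomial vector fields \cite{Korda} and signed Hawkes processes \cite{BK}. Replicator dynamics can simulate Turing machines from suitable initial states \cite{AFP}, and quantum spin systems can have uncomputable phase diagrams \cite{BCW}. We know of no earlier characterization of the phase diagrams of a boundary classification problem, and of no undecidability result for \eqref{sde}.

We borrow several devices. Counters are coded by geometric sequences, as in \cite{BBKPT}. A map is iterated by updating banks of registers in turn, as in \cite{Bra}. Our clock is a spiralling solution of a three-dimensional Skorokhod problem, of the kind found in \cite{BEK}; see also the clock in \cite{GK}.

The proof works with $-\log X_i$ as a function of $s=\log t$. In these coordinates the dominant power determines the motion, and each population follows the running maximum of a piecewise linear function of its competitors. We arrange such populations so that they iterate a given piecewise affine map, and so that an alarm raised by this map kills $X_d$. Two things must then be done for arbitrary initial states. First, every trajectory that survives is shown to fall into step with the clock. Second, a counter may start with an effectively infinite value, which is the obstacle in Hooper's immortality problem \cite{Hoop}. For Theorems \ref{T1} and \ref{T3} we remove it with five populations at a critical balance. They produce a signal of relative size $s^{-1/2}$, which tends to zero but exceeds all errors.

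Throughout, $c$ and $C$ denote positive constants, $f\asymp g$ means $cg\le f\le Cg$, and $[u]:=(u\vee0)\wedge1$. Section \ref{S2} proves two criteria that reduce the extinction problem to the iteration of a map. Section \ref{S3} proves the main results. Section \ref{S4} contains lemmas on irreducibility and semicontinuity.

\section{Criteria for the extinction behaviour}\label{S2}

\begin{definition}
A \emph{circuit} is a map $F(x,\lambda,v)$ from $[0,1]^m\times[0,1]^k\times[0,1]$ to $[0,1]^m$ whose coordinates are built from the arguments and from constants in $[0,1]$ by finitely many operations $\max$, $\min$ and $u\mapsto[b+cu]$ with $|b|,|c|\le8$. The first coordinate of $x$ is denoted by $\ok(x)$.

For fixed $\lambda$, an \emph{orbit} with inputs $(v_n)$ and errors $(e_n)$ is a sequence $(x_n)_{n\ge0}$ in $[0,1]^m$ with $|x_{n+1}-F(x_n,\lambda,v_n)|\le e_n$. It is \emph{doomed} if $\ok(x_n)\le1/4$ for infinitely many $n$, and \emph{safe} if $\ok(x_n)\ge3/4$ for all $n$.
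\end{definition}

Let $\psi(p):=(78p-51)/(78p-1)$. This function is increasing and maps $[1,2]$ into $[1/4,3/4]$. We apply it to vectors coordinatewise. In both criteria below, $d_F$ depends on the formulas for $F$ but not on the values of the constants in them.

\begin{proposition}\label{P1}
For each circuit $F$ there are $d_F$ and $\Lambda\ge2^{18}$ with the following property. For $d\ge d_F$ and any coefficients there is $\pi$ with one vulnerable population such that, for $p\in[1,2]^k$ and $\lambda=\psi(p)$:
\begin{itemize}
\item[\rm(i)] $\pi[p]\in\Ext$ if every orbit with $v_n\asymp\Lambda^{-n/2}$ and $e_n=O(\Lambda^{-3n/4})$ is doomed;
\item[\rm(ii)] $\pi[p]\in\Sur$ if, for some $x^*$ and $\gamma>0$, every orbit with $|x_0-F(x^*,\lambda,0)|\le\gamma$ and $v_n,e_n\le\gamma\Lambda^{-n/2}$ is safe.
\end{itemize}
If the $a_{i1}$, the $\eta_{ij}$ and the constants of $F$ are rational, then $\pi$ is rational.
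\end{proposition}

\begin{proposition}\label{P2}
For each circuit $F(x,\lambda)$ that does not use $v$ there is $d_F$ with the following property. For $d\ge d_F$ and any coefficients there is $\pi$ with one vulnerable population such that, for $p\in[1,2]^k$ and $\lambda=\psi(p)$:
\begin{itemize}
\item[\rm(i)] $\pi[p]$ is an interior point of $\Ext$ if, for some $\gamma>0$, every orbit with $e_n\le\gamma$ is doomed;
\item[\rm(ii)] $\pi[p]$ is an interior point of $\Sur$ if, for some $x^*$ and $\gamma>0$, every orbit with $|x_0-F(x^*,\lambda)|\le\gamma$ and $e_n\le\gamma$ is safe.
\end{itemize}
\end{proposition}

The rest of this section proves the two propositions together.

\subsection{Logarithmic coordinates}

Write $p_i=p_{i1}$. We declare the drift $a_{i1}X_i^{p_i+1}$ and certain interaction terms to be \emph{principal}. The noise terms and the other interaction terms are \emph{minor}. We require
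\begin{equation}\label{minor}
p_{i2},\,p_{i3}>p_i,\qquad \theta_{ij}-1>p_i\ \text{ for each minor interaction}.
\end{equation}
The system is autonomous, so we may label its starting time $t_0=\e^{s_0}$ for any $s_0\ge2$. With $\sum'$ denoting the sum over principal interactions, put
\[
V_i(s):=-\log X_i(t_0)+\int_{t_0}^{\e^s}\Big[a_{i1}X_i^{p_i}+{\sum_j}'\eta_{ij}X_i^{\theta_{ij}-1}X_j^{\kappa_{ij}}\Big]\dd t .
\]
Let $N_i(t):=-\log X_i(t)-V_i(\log t)$ and $N^*:=\max_i\sup_{t<\tau}|N_i(t)|$.

\begin{lemma}\label{Lminor}
Almost surely $N^*<\infty$. Moreover, $N^*\to0$ in probability as $\max_iX_i(t_0)\to0$.
\end{lemma}

\begin{proof}
For $0<\rho<1$, concavity gives $\mathcal Lx_i^\rho\le-\rho a_{i1}x_i^{p_i+\rho}$. Together with the maximal inequality for nonnegative supermartingales, this yields
\begin{equation}\label{occ}
\EE\int_{t_0}^\tau X_i^{p_i+\rho}\,\dd t\le\frac{X_i(t_0)^\rho}{\rho a_{i1}},\qquad
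\PP\Big\{\sup_{t<\tau}X_i(t)\ge M\Big\}\le\frac{X_i(t_0)}{M}.
\end{equation}
By It\^o's formula, $N_i$ is the sum of a locally square integrable martingale and an absolutely continuous process. Choose $\rho$ smaller than all the gaps in \eqref{minor}. While $\max_jX_j\le M$, the total variation of the second part and the predictable bracket of the first are at most $C_M\int X_i^{p_i+\rho}\dd t$. Both assertions follow from \eqref{occ} and Lenglart's inequality.
\end{proof}

Each $V_i$ is absolutely continuous and increasing, and
\begin{equation}\label{ode}
V_i'(s)\asymp\exp\{s-p_iV_i\}+{\sum_j}'\exp\{s-(\theta_{ij}-1)V_i-\kappa_{ij}V_j\},
\end{equation}
with constants that depend on the path only through an upper bound for $N^*$. Also, $\tau<\infty$ exactly when some $V_i$ blows up in finite time. This cannot happen to a population whose principal interactions all have $\theta_{ij}\ge1$.

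We call population $i$ a \emph{gate} if all its principal interactions have $\theta_{ij}>1$. Its \emph{target} is
\[
g_i(s):=\max\Big\{\frac{s}{p_i},\ {\max_j}'\ \frac{s-\kappa_{ij}V_j(s)}{\theta_{ij}-1}\Big\}.
\]
Any function $\max\{a_0s,\max_j(a_js-w_jV_j(s))\}$ with positive $a_0,a_j,w_j$ and distinct $j\ne i$ is a target: take $p_i=1/a_0$, $\theta_{ij}=1+1/a_j$ and $\kappa_{ij}=w_j/a_j$. We shall specify gates by their targets.

\begin{lemma}\label{Lgate}
For a gate $i$ and $s_0\le\sigma\le s$,
\[
\Big|V_i(s)-\max\Big\{V_i(\sigma),\sup_{\sigma\le r\le s}g_i(r)\Big\}\Big|\le\big(g_i(s_0)-V_i(s_0)\big)^++C\log s,
\]
where $C$ depends only on the parameters of the system and an upper bound for $N^*$.
\end{lemma}

\begin{proof}
For a principal interaction put $m=\theta_{ij}-1$. By \eqref{ode}, $(\e^{mV_i})'\ge c\,\e^{s-\kappa_{ij}V_j}$. Integrating over $[r-1,r]$ and using that $V_j$ increases, we get $mV_i(r)\ge r-\kappa_{ij}V_j(r)-C$. The term $r/p_i$ is treated in the same way. So $V_i(r)\ge g_i(r)-C$ for $r\ge s_0+1$. For $r<s_0+1$ use $g_i(r)\le g_i(s_0)+C$. Since $V_i$ increases, the lower bound follows.

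For the upper bound, let $M$ be the maximum in the statement, and let $m_0$ be the least of $p_i$ and the numbers $\theta_{ij}-1$. At times in $[\sigma,s]$ with $V_i\ge M$, \eqref{ode} gives $V_i'\le C\e^{-m_0(V_i-M)}$. Hence $\e^{m_0(V_i(s)-M)}\le1+Cs$.
\end{proof}

\subsection{The choice of exponents}

Arrange the circuit as an array of \emph{nodes} in layers $0,\dots,J-1$, with $J\ge6$, and put $\Lambda=8^J$. Layer $0$ consists of $m$ state nodes, $k$ input nodes and, for Proposition \ref{P1} only, a signal node. The signal node will hold $1/2-v$, so we place the operation $u\mapsto[1/2-u]$ in front of the circuit.

Every node outside layer $0$ is computed from the preceding layer, and the state nodes are computed from layer $J-1$. Each such node is a constant, or $[b+cu]$ with $c\ne0$, or $\max(u,u')$ for two distinct nodes. This can be arranged by inserting copies and writing $\min(u,u')=1-\max(1-u,1-u')$.

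Give each node $u$ three \emph{registers}, one in each of the \emph{banks} $0,1,2$, which will hold $u$, $1-u$ and $u$. The banks are updated in cyclic order. Bank $1$ takes the complements of bank $0$, and bank $2$ takes the complements of bank $1$. Bank $0$ then performs the operations of the circuit. It reads bank $1$ for a maximum or an increasing affine map, and bank $2$ for a decreasing affine map. Apart from the input and signal registers of bank $0$, every register thus has a rule
\begin{equation}\label{rule}
y\leftarrow\Big[\max\Big\{b_0,\max_j(b_j-c_jy_j)\Big\}\Big],
\end{equation}
where the $y_j$ are the contents of distinct registers in other banks. Here $0\le b_0\le1$, $0<c_j\le8$ and $0<b_j\le16$, since terms with $b_j\le0$ can be deleted.

We now list the populations. From here on, one letter denotes both a population and its function $V_i$.

\medskip\noindent\emph{Inputs.} The populations $1,\dots,k$ are gates $I_l$ with targets $s/p_l$.

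\medskip\noindent\emph{Clock.} Three gates $Z_n$, indexed modulo $3$, have targets $\max\{s/9,\ s-3Z_{n+1}\}$.

\medskip\noindent\emph{Registers.} Put $A=4000$. A register in bank $n$ consists of three gates $D,E,H$ with targets
\begin{equation}\label{DEH}
g_D=As+f,\quad g_E=\max\{s,\ 2As-D,\ (A+50)s-91Z_n\},\quad g_H=\max\{s/10,\ As-E\}.
\end{equation}
Let $a(z):=50z/(52-z)$. For the rule \eqref{rule} take $f=\max\{a_0s,\max_j(a_js-w_jH_j)\}$. Here $H_j$ is the gate $H$ of the register holding $y_j$, which lies in bank $n-l_j$ with $l_j\in\{1,2\}$, and
\begin{equation}\label{aw}
a_0=a(1+b_0),\qquad a_j=a(1+b_j+c_j),\qquad w_j=2^{l_j}c_j(50+a_j)/50 .
\end{equation}
Note that $a_j\le50$ and $w_j\le64$. For the input and signal registers of bank $0$ take, respectively,
\[
f=\max\{a(1)s,\ 2s-\tfrac23I_l\},\qquad f=\max\{a(1)s,\ \tfrac{251}{101}s-S_4/\xi_4\},
\]
with $S_4$ and $\xi_4$ defined below. Write $H_{\ok}$ for the gate $H$ of the bank $0$ register of the first state node.

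\medskip\noindent\emph{Guard.} The population $d$, denoted by $G$, has $p_d=1$ and four principal interactions, all with $\theta=1/2$. Three come from $Z_0,Z_1,Z_2$ and have $\kappa=12$. The fourth comes from $H_{\ok}$ and has $\kappa=8$.

\medskip\noindent\emph{Signal} (for Proposition \ref{P1} only). There are five populations $S_0,\dots,S_4$. For $j=1,4$ let $\xi_j$ be the coefficient $\eta$ of the action of $S_0$ on $S_j$, divided by the coefficient $a_{i1}$ of $S_0$. The populations $S_0,S_2,S_3$ are gates with targets
\[
s,\qquad\max\{s/2,\ 2s-S_1/\xi_1\},\qquad\max\{s/2,\ (3s-S_2)/2\}.
\]
The population $S_1$ has $p_i=1/\xi_1$ and a principal interaction from $S_0$. The population $S_4$ has $p_i=2/\xi_4$ and principal interactions from $S_0$ and $S_3$. These three interactions have $\theta=\kappa=1$.

\medskip
Any further populations are gates with target $s$. All remaining exponents are large integers satisfying \eqref{minor}. This defines $\pi$. Only $G$ is vulnerable, and $G$ enters no principal term of another population. If $\tau<\infty$, we continue the other $V_i$ beyond $\log\tau$ by the same differential equations, with all $N_i$ set to $0$. They are then defined on $[s_0,\infty)$.

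Given $\sigma_0$ and contents $y\in[0,1]$ for the registers of bank $0$, the \emph{standard state} at time $s_0=1.1\sigma_0$ is the following:
\begin{itemize}
\item $Z_0=4\sigma_0/7$, $Z_1=s_0-6\sigma_0/7$ and $Z_2=2\sigma_0/7$;
\item $H=\sigma_0(1+y)$ in bank $0$, and $H=\sigma_0$ in the other banks;
\item $(S_0,S_1/\xi_1,S_2,S_3,S_4/\xi_4)=(s_0,\ s_0+\log s_0,\ s_0-\log s_0,\ s_0+\frac12\log s_0,\ s_0+\sqrt{s_0})$;
\item $G=s_0/p_d$, and every other gate equals its target.
\end{itemize}
All coordinates of this state are of order $s_0$, and every gate is at least as large as its target.

We let the actual exponents differ from $\pi[p]$ by at most $\delta$, with $\delta=0$ in Proposition \ref{P1}. Targets always refer to $\pi[p]$, while $p_d$ in the standard state is the actual exponent. We study paths in two situations.
\begin{itemize}
\item[(E)] The initial state is arbitrary, $s_0=2$, and $\tau=\infty$.
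\item[(S)] The vector $(V_i(s_0))$ is within distance $1$ of a standard state, and $N^*\le1$.
\end{itemize}
Put
\[
\eps(s):=\delta s+Ks^{1/4}.
\]
In (E), $K$ is a sufficiently large path-dependent constant. In (S), $K$ is nonrandom and independent of $s_0$. We write $O(\eps)$ for a quantity bounded by $C\eps(s)$, where $s$ is the largest time involved and $C$ depends only on the above design and the coefficients.

Lemma \ref{Lgate}, applied with the actual exponents, shows that $|V_i(s)|\le Cs+O(\eps)$ for all gates. The perturbation therefore changes each target by $O(\eps)$. For every gate we obtain
\begin{equation}\label{G}
V_i(s)=\max\Big\{V_i(\sigma),\sup_{\sigma\le r\le s}g_i(r)\Big\}+O(\eps),\qquad s_0\le\sigma\le s.
\end{equation}
In particular, $V_i\ge g_i-O(\eps)$, $I_l=s/p_l+O(\eps)$ and $Z_n\le s+O(\eps)$.

From now on $\delta$ is small. \emph{Late} times are all sufficiently large times in (E). In (S) we take $s_0$ large and call all times $s\ge s_0$ late. Thus $\eps(s)/s$ is as small as we need at late times.

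\subsection{The guard, the signal, the clock and the registers}

\begin{lemma}\label{Lguard}
In {\rm(E)},
\[
\liminf_{s\to\infty}Z_n(s)/s\ge1/8-O(\delta),\qquad\liminf_{s\to\infty}H_{\ok}(s)/s\ge3/16-O(\delta).
\]
In {\rm(S)}, if $Z_n(s)\ge0.13s$ for all $n$ and $H_{\ok}(s)\ge0.19s$, for all $s\ge s_0$, then $\tau=\infty$.
\end{lemma}

\begin{proof}
Consider a principal interaction of $G$ with a population $V$, with exponents $\theta,\kappa$. By \eqref{ode}, $G(s)\ge s/p_d-C$ for $s\ge s_0+1$, and $(\e^{-(1-\theta)G})'\le-c\,\e^{s-\kappa V}$. In (E) we can integrate over $[s-1,s]$ for every large $s$. This gives
\[
\kappa V(s)\ge s+(1-\theta)G(s-1)-C\ge\big(1+(1-\theta)/p_d\big)s-C',
\]
which is the first assertion.

In (S), the hypothesis gives $\kappa V(s)\ge(1+(1-\theta)/p_d+c)s$ for all four interactions. Near the line $G=s/p_d+M$ we then have $G'\le C(\e^{-p_dM}+\e^{M-cs})$. This is less than $1/p_d$ if we choose first $M$ and then $s_0$ large. So $G$ stays below the line, and no $V_i$ blows up.
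\end{proof}

Say that a function $h$ has \emph{slope at most} $L$ if $h(s)-h(r)\le L(s-r)+O(\eps)$ for $s_0\le r\le s$.

\begin{lemma}\label{Lsignal}
Let $\delta=0$. Then $S_4(s)/\xi_4-s\asymp\sqrt s$ at late times, and $S_4/\xi_4$ has slope at most $2$. In {\rm(S)} the constants do not depend on $s_0$.
\end{lemma}

\begin{proof}
Since $(\e^{S_0})'\asymp\e^s$, we have $S_0=s+O(1)$. The interaction term in $S_1'$ is exactly $\xi_1S_0'$. Hence $u=S_1/\xi_1-S_0$ satisfies $u'\asymp\e^{s-S_1/\xi_1}\asymp\e^{-u}$. It follows that $\e^u\asymp s$, that is, $S_1/\xi_1=s+\log s+O(1)$.

By \eqref{ode},
\[
S_2'\asymp\e^{s-2S_2}+\exp\{(s-\log s-S_2)/2\}.
\]
For large $M$, the curves $s-\log s\pm M$ are therefore upper and lower barriers for $S_2$. So $S_2=s-\log s+O(1)$. The same argument gives $S_3=s+\frac12\log s+O(1)$.

Finally, the term from $S_0$ in $S_4'$ is exactly $\xi_4S_0'$. Thus $S_4\ge\xi_4s-O(1)$, and
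\[
(S_4/\xi_4-S_0)'\asymp\e^{s-S_3}+\e^{s-2S_4/\xi_4}\asymp s^{-1/2}.
\]
Integration gives both assertions.
\end{proof}

\begin{lemma}\label{Lclock}
In both situations there are times $\sigma_n\to\infty$ with $\sigma_{n+1}=2\sigma_n+O(\eps)$ such that, for all late $s\in[\sigma_n/2,4\sigma_n]$,
\begin{equation}\label{clock}
Z_n(s)=\min\{s-3\sigma_n/7,\ 4\sigma_n/7\}+O(\eps).
\end{equation}
In {\rm(S)}, $\sigma_0$ is the number in the standard state and $\sigma_{-1}=\sigma_0/2$.
\end{lemma}

\begin{proof}
At late times at which all $Z_n(s)\ge0.12s$, the term $s/9$ can be omitted from the targets in \eqref{G}. In (E) this holds by Lemma \ref{Lguard}. In (S) the computation below is valid up to the first time at which it fails. The computation gives $Z_n\ge s/7-O(\eps)$ there, so no such time exists.

\emph{One phase.} Call $\sigma$ an \emph{$n$-time} if $Z_n(\sigma)=\sigma-3Z_{n+1}(\sigma)+O(\eps)$. For a late $n$-time $\sigma$ put $y=Z_{n+1}(\sigma)$ and $z=Z_{n+2}(\sigma)$. Let $\sigma'$ be the first $s\ge\sigma$ with $s-3Z_{n+2}(s)\ge y$. For $s\in[\sigma,\sigma']$, \eqref{G} gives in turn
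\begin{equation}\label{phase}
Z_{n+1}(s)=y+O(\eps),\qquad Z_n(s)=s-3y+O(\eps),\qquad Z_{n+2}(s)=z+O(\eps).
\end{equation}
For the last relation, note that $r-3Z_n(r)\le\sigma-3Z_n(\sigma)+O(\eps)\le z+O(\eps)$ on this interval. It follows that $\sigma'$ is finite and $\sigma'=y+3z+O(\eps)$.

By its definition, $\sigma'$ is an $(n+1)$-time. The error in this statement comes from \eqref{G} alone, so the constants do not grow when we iterate. The new pair $(y',z')=(Z_{n+2}(\sigma'),Z_n(\sigma'))$ satisfies
\begin{equation}\label{rec}
(y',z')=(z,\ 3z-2y)+O(\eps).
\end{equation}

\emph{The first phase.} In (S), $s_0$ is a $1$-time with $z=2y+O(\eps)$.

In (E), \eqref{DEH} and \eqref{G} give $g_H\le\max\{s/10,\ 91Z_0-50s\}+O(\eps)$ for $H=H_{\ok}$. If $Z_0(s)\le0.54s$ for all large $s$, then $H_{\ok}\le s/10+O(\eps)$, contrary to Lemma \ref{Lguard}. So there are arbitrarily large $s$ with $Z_0(s)>0.54s$. Fix a late time $s_1$, take such an $s\gg s_1$, and let $\sigma$ maximize $r-3Z_1(r)$ on $[s_1,s]$. By \eqref{G},
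\[
\sigma-3Z_1(\sigma)\ge Z_0(s)-O(\eps)>s/2 .
\]
Hence $\sigma>s/2$, $\sigma$ is a $0$-time, and $y<\sigma/6$. Also $z\ge(\sigma-y)/3-O(\eps)$. In both situations we can thus start with $y\le3z/4$.

\emph{Iteration.} Suppose that $y\le3z/4$. Then $\sigma'\asymp z$, and \eqref{rec} gives $z'\ge1.4z$ and $y'\le3z'/4$. So the successive times grow geometrically, and the sum of the values of $\eps$ at these times is of the order of its last term. By \eqref{rec}, $z'-2y'=z-2y+O(\eps)$. Therefore $z=2y+O(\eps)$ in all late phases.

Let $\sigma_n$ be the end $\sigma'$ of the phase that begins at the $n$-time. Then $y=\sigma_n/7+O(\eps)$ and $z=2\sigma_n/7+O(\eps)$. The lemma follows from \eqref{phase} and \eqref{rec}.
\end{proof}

For a register in bank $n$ modulo $3$, define its \emph{content at tick} $n$ by $y(n):=H(1.1\sigma_n)/\sigma_n-1$.

\begin{lemma}\label{Lreg}
The following hold for all large $n$ in {\rm(E)} and for all $n\ge1$ in {\rm(S)}.
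\begin{itemize}
\item[\rm(i)] $H(s)=\sigma_n(1+y(n))+O(\eps)$ for $1.1\sigma_n\le s\le7\sigma_n$. In {\rm(S)} this also holds for $n=0$.
\item[\rm(ii)] Up to an error $O(\eps(\sigma_n)/\sigma_n)$, $y(n)$ is the result of the rule \eqref{rule} applied to the most recent contents of the other banks. For the $l$-th input register it is $\psi(p_l)$, and for the signal register it is $1/2-v$ with $v\asymp\sigma_n^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use two consequences of \eqref{G}. First, a gate has slope at most $L\ge0$ if its target does. Second, suppose that $-g_i$ has slope at most $0$ and $V_i(s_0)\le g_i(s_0)+O(\eps)$. Then $V_i=g_i+O(\eps)$. For the gates $D$ and $E$ this initial condition holds in (S) by the choice of the standard state, and in (E) by the choice of $K$.

Put $T:=91Z_n-50s$. Since all $V_j$ increase, $Z_n$ has slope at most $1$ and $D$ has slope at most $A+50$. Hence $-g_E$ has slope at most $0$, and $E=g_E+O(\eps)$. As $T\le41s+O(\eps)$, we get
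\[
g_H=\max\{s/10,\ \min(D-As,\,T)\}+O(\eps).
\]
Thus every gate $H$ has slope at most $50$. Since $50\cdot64<A$, each $-g_D$ has slope at most $0$; for the signal register use Lemma \ref{Lsignal}. So $D=As+f+O(\eps)$, and
\begin{equation}\label{gH}
g_H=\max\{s/10,\ \min(f,T)\}+O(\eps).
\end{equation}

Write $\rho=s/\sigma_n$. By \eqref{clock}, for $1/2\le\rho\le4$,
\[
T(s)=\sigma_n\min\{41\rho-39,\ 52-50\rho\}+O(\eps).
\]
So $T\le2\sigma_n+O(\eps)$ on the window $W_n:=[0.9\sigma_n,1.1\sigma_n]$, and $T$ is negative between $W_n$ and $W_{n+3}$. In (S) it is also negative before the first window with $n\ge1$. By \eqref{G} and \eqref{gH}, $H(0.9\sigma_n)\le\sigma_n+O(\eps)$.

We next compute the supremum of $\min(f,T)$ over $W_n$. A line $a\rho-c$ with $a>0$ meets the line $52-50\rho$ at the height
\[
h=\frac{52a-50c}{50+a}.
\]
The supremum of $\min\{a\rho-c,\ 41\rho-39,\ 52-50\rho\}$ over $0.9\le\rho\le1.1$ equals $\min(h,2)$ if $h\ge1$, and is at most $1$ otherwise.

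The term $a_0s$ of $f$ has $h=1+b_0\ge1$. Hence $H(1.1\sigma_n)\ge\sigma_n-O(\eps)$. On $[1.1\sigma_n,7\sigma_n]$ we have $g_H\le0.7\sigma_n+O(\eps)$, and (i) follows. For $n=0$ in (S), the same argument applies by the choice of $H(s_0)$.

By (i), $H_j=2^{-l_j}\sigma_n(1+y_j)+O(\eps)$ on $W_n$, where $y_j$ is the content at tick $n-l_j$. In (S), no register of bank $1$ or $2$ is read before its first update. So on $W_n$ the term $a_js-w_jH_j$, divided by $\sigma_n$, is a line with $c=2^{-l_j}w_j(1+y_j)$, up to $O(\eps/\sigma_n)$. By \eqref{aw} its height is $1+b_j-c_jy_j$. Taking the maximum over the terms gives \eqref{rule}.

The input term has $a=2-2/(3p_l)$ and $c=0$, so $h=1+\psi(p_l)$. By Lemma \ref{Lsignal}, the signal term lies between two lines with $a=150/101$ and $c\asymp\sigma_n^{-1/2}$. Their heights are $3/2$ minus a quantity of order $\sigma_n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Propositions \ref{P1} and \ref{P2}]
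Let $x(n)$ be the vector of contents of the state nodes at tick $3n$, truncated to $[0,1]^m$. By Lemma \ref{Lreg}, every three ticks each node is recomputed from the preceding layer. All operations are Lipschitz, so for late $n$,
\[
x(n+J)=F(x(n),\lambda,v(n))+O\big(\delta+K\sigma_{3n}^{-3/4}\big).
\]
When the signal is present, $v(n)\asymp\sigma_{3n}^{-1/2}$ for late $n\ge1$. Thus each sequence $(x(j+nJ))_{n\ge0}$ is an orbit. When $\delta=0$, Lemma \ref{Lclock} gives $\sigma_{3(j+nJ)}\asymp\sigma_{3j}\Lambda^n$.

(i) Consider a path in situation (E). For large $j$, and $\delta$ small in terms of $\gamma$, this orbit satisfies the bounds in hypothesis (i). It is therefore doomed. By Lemma \ref{Lreg}(i),
\[
\liminf_{s\to\infty}H_{\ok}(s)/s\le1.25/7+O(\delta).
\]
Since $1.25/7<3/16$, this contradicts Lemma \ref{Lguard} for small $\delta$. Hence $\tau<\infty$ almost surely, from every initial state.

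(ii) Choose the contents of the standard state as follows. The state nodes hold $F(x^*,\lambda,0)$, the input nodes hold $\lambda$, and the signal node holds $1/2$, so that $v(0)=0$. The layers $1,\dots,J-1$ hold the values that they take in the evaluation of $F(x^*,\lambda,0)$.

In situation (S), the vectors $x(0),\dots,x(J-1)$ are then all within $O(\delta+K\sigma_0^{-3/4})$ of $F(x^*,\lambda,0)$. For small $\delta$ and large $s_0$, all $J$ orbits satisfy the bounds in hypothesis (ii), so they are safe. Since $H_{\ok}$ increases, for $1.1\sigma_{3n}\le s\le1.1\sigma_{3n+3}$ we have
\[
H_{\ok}(s)\ge(1.75/8.8)s-O(\eps)\ge0.19s .
\]
Also $Z_n\ge s/7-O(\eps)\ge0.13s$. Lemma \ref{Lguard} gives $\tau=\infty$.

By Lemma \ref{Lminor}, for large $s_0$ the event $\{N^*\le1\}$ has positive probability from every state near the standard one. So survival has positive probability from a nonempty open set of states. By Lemma \ref{Lirr} and the strong Markov property, it has positive probability from every state.

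In both parts the admissible $\delta>0$ does not depend on the path or on the initial state. This gives the interior points in Proposition \ref{P2}. The statement on rationality in Proposition \ref{P1} is clear from the formulas for $\pi$.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S3}

\subsection{Preliminaries}

We use counter machines with a read-only parameter $\lambda\in[1/4,3/4]^k$. A machine has finitely many control states, finitely many counters with values in $\{0,1,2,\dots\}$, and \emph{probes} $y_1,\dots,y_k\in[0,1]$. The control state and the set of zero counters select an instruction. The instruction specifies the next control state and the following actions.
\begin{itemize}
\item Each counter is kept, increased by $1$, decreased by $1$ (only if nonzero), set to $0$, or set to a fixed constant $N_0$.
\item Each probe is kept, \emph{loaded} by $y_l\leftarrow\lambda_l$, or \emph{zoomed} by $y_l\leftarrow[2y_l-j/2]$ for some $j\in\{0,1,2\}$.
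\item The instruction may be marked as a \emph{test}.
\end{itemize}
The probes never influence the control or the counters.

A \emph{box of level} $\ell$ is a set
\[
B=\prod_{l=1}^k\big(m_l2^{-\ell-1},\ (m_l+2)2^{-\ell-1}\big),\qquad m_l\in\{0,1,\dots,2^{\ell+1}-2\}.
\]
Its \emph{core} is the concentric closed cube of half the side length. The cores of each level cover $[1/4,3/4]^k$.

To \emph{examine} $B$, the machine stores $\ell$ in a counter, loads the probes, performs $\ell$ zooms, and executes a test. Writing $m_l=\sum_{i\le\ell}j_i2^{\ell-i}$ with $j_i\in\{0,1,2\}$, it zooms so that $y_l=[2^\ell\lambda_l-m_l/2]$ at the test. Then
\begin{equation}\label{box}
\lambda\in\text{core of }B\ \Rightarrow\ y\in[1/4,3/4]^k,\qquad\quad
\lambda\notin B\ \Rightarrow\ y_l\in\{0,1\}\text{ for some }l.
\end{equation}

A \emph{loop program} is built from instructions by concatenation and by loops ``while $c>0$, decrease $c$ and run $P$'', where $P$ is a loop program that does not alter $c$. By induction on its structure, a loop program terminates from every control state and all counter values. Every primitive recursive function is computed by a loop program \cite{MR}. We may assume that this program preserves its arguments and first clears its other counters.

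Each of our machines repeats one loop program forever, and we call one execution of that program a \emph{pass}. Control states are coded by bit strings, and unused strings lead to the beginning of a pass.

We associate a circuit $F$ with such a machine. Its coordinates are $\ok$, the control bits, one coordinate for each counter, and the probes. The counter value $c$ is coded by $8^{-c}$. Put
\[
\beta(u):=[3u-1],\qquad\chi(u):=\min\{[8u-1],[7-8u]\}.
\]
Then $\beta\in\{0,1\}$ outside $[1/4,3/4]$. The function $\chi$ equals $1$ on $[1/4,3/4]$ and vanishes outside $(1/8,7/8)$.

Apply $\beta$ to the control bits and to the counter coordinates. The results are read as the control state and the zero flags. The next control bits, the indicator of each action and the indicator $\iota$ of a test are Boolean functions of these results. We express them with $\min$, $\max$ and $1-u$. A selection among finitely many values is expressed as the maximum of the terms $\min(\text{indicator},\text{value})$.

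A probe is replaced by its selected value. A counter coordinate $u$ is replaced by $\max(v,u')$, where $u'$ is the selected one of
\[
u,\qquad u/8,\qquad[8u],\qquad1,\qquad8^{-N_0}.
\]
Finally, the new value of $\ok$ is
\begin{equation}\label{ok}
1-\max\Big\{\max_u\chi(u),\ \min\big(\iota,\chi(y_1),\dots,\chi(y_k)\big)\Big\},
\end{equation}
where $u$ runs over the control bits and the counter coordinates. An orbit \emph{follows} a run of the machine if $F$ selects the same instructions as that run.

\begin{lemma}\label{Lrun}
Let $\Lambda\ge2^{18}$, and suppose that the machine does not use the constant $N_0$.
\begin{itemize}
\item[\rm(i)] Consider an orbit with $v_n\asymp\Lambda^{-n/2}$ and $e_n=O(\Lambda^{-3n/4})$ that is not doomed. From some time on, it follows a run of the machine.
\item[\rm(ii)] Let $x^*$ code a configuration, and let $\gamma$ be small. Every orbit with $|x_0-F(x^*,\lambda,0)|\le\gamma$ and $v_n,e_n\le\gamma\Lambda^{-n/2}$ follows the run from $x^*$. Along the orbit, $\chi(u)=O(\gamma)$ uniformly for all control bits and counter coordinates $u$.
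\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{ok}, at all large times the control bits and counter coordinates lie outside $[1/4,3/4]$. So $F$ selects exactly one instruction at each step.

Let $u_n$ be a counter coordinate. Since $u_{n+1}\ge v_n-e_n$, we have $u_n\ge c\Lambda^{-n/2}$ for large $n$, and hence $e_n=o(u_n)$. Then $u_{n+1}\ge u_n/8-e_n\ge u_n/9$, so $u_n\ge c9^{-n}$. It follows that
\[
\sum_n(v_n+e_n)/u_n<\infty,
\]
where the sum is over large $n$.

At a time from which the tail of this series is small, write $u_n=\zeta_n8^{-c_n}$ with an integer $c_n\ge0$ and $1/2<\zeta_n\le4$. Do this for every counter, and let the $c_n$ evolve by the run from the resulting configuration. Define $\zeta_n$ at later times by the same formula.

While the orbit follows the run, each step either multiplies $\zeta_n$ by $1+O((v_n+e_n)/u_n)$ or replaces it by $1+O(e_n)$. The second case occurs at a reset or a truncated decrease. Thus $0.4\le\zeta_n\le5$. If $c_n=0$, then $u_n\ge0.4$, so $u_n>3/4$. If $c_n\ge1$, then $u_n\le5/8$, so $u_n<1/4$. The zero flags are therefore correct, and the orbit follows the run for one more step. Induction proves (i).

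(ii) The counters of the run are at most $C+n$ at time $n$, and $\sum_n8^n\Lambda^{-n/2}<\infty$. The same induction gives $\zeta_n=1+O(\gamma)$, and the control bits are within $\gamma$ of their exact values.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Call $\Omega\subset[1,2]^k$ an \emph{effective $F_\sigma$ set} if $\Omega=[1,2]^k\setminus\bigcap_NU_N$, where each $U_N$ is the union of a list of open rectangles with rational corners, and one algorithm enumerates all the lists.

\begin{proposition}\label{Peff}
For each effective $F_\sigma$ set $\Omega$ there is $d_\Omega$ such that Theorem \ref{T1}(b) holds for all $d\ge d_\Omega$ and all coefficients. If the $a_{i1}$ and $\eta_{ij}$ are rational, then $\pi$ is rational.
\end{proposition}

\begin{proof}
Let $\mathcal B_N$ be the family of boxes $B$ such that $\{p\in[1,2]^k:\psi(p)\in B\}$ lies in one of the rectangles listed for $U_N$. If $p\in U_N$, then $\psi(p)$ lies in the core of some box of $\mathcal B_N$. If $p\notin U_N$, then $\psi(p)$ lies in no box of $\mathcal B_N$.

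The relation $B\in\mathcal B_N$ is computably enumerable. So there is a primitive recursive function of $(N,j)$ that returns either nothing or a box of $\mathcal B_N$, and returns each box of $\mathcal B_N$ for infinitely many $j$. Our machine has two distinguished counters $N$ and $j$. In each pass it evaluates this function, examines the box if there is one, and increases $j$ by $1$. We apply Proposition \ref{P1} to its circuit, with $\lambda=\psi(p)$.

Suppose that a box of level $\ell$ is examined along an orbit, with the probes loaded at step $n$. A zoom at most doubles an error. So at the test, the probes differ from their exact values by at most
\begin{equation}\label{probe}
2^\ell\sum_{i\ge n}e_i .
\end{equation}

Let $p\notin\Omega$, and suppose that an orbit as in Proposition \ref{P1}(i) is not doomed. By Lemma \ref{Lrun}(i) it eventually follows a run. This run reaches the beginning of a pass. From then on $N$ has the same value at the beginning of each pass, and $j$ takes all large values. Since $p\in U_N$, a fixed box with $\lambda$ in its core is examined infinitely often. By \eqref{box}, \eqref{ok} and \eqref{probe}, $\ok$ tends to $0$ along these tests. This is a contradiction. Hence $\pi[p]\in\Ext$.

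Let $p\in\Omega$, and choose $N$ with $p\notin U_N$. Let $x^*$ code the beginning of a pass with this $N$ and $j=0$. Consider an orbit as in Lemma \ref{Lrun}(ii). No examined box contains $\lambda$. The level $\ell$ is stored in a counter before the probes are loaded at step $n$, so $\ell\le C+n$. The bound \eqref{probe} is therefore $O(\gamma)$, uniformly over all tests. By \eqref{box} and \eqref{ok}, $\ok(x_n)\ge1-O(\gamma)$ for all $n$. Hence $\pi[p]\in\Sur$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (b) and fix an initial state $x$. By Lemma \ref{Lusc}, the set of $p$ for which $\PP_x\{\tau=\infty\}\ge1/n$ is closed. The union of these sets is $\Omega$, which proves (a).

For the converse we use the standard universal $F_\sigma$ set. Let $R_1,R_2,\dots$ list the open rectangles in $\mathbb R^k$ with rational corners, and let $\langle N,j\rangle$ be a computable pairing of the positive integers. For $b\in\{0,1\}^{\mathbb N}$ put $\omega(b)=1+2\sum_{i\ge1}b_i3^{-i}$. For each finite binary word $w$, choose computably an open rational interval $O_w$ that contains $\omega(b)$ exactly when $b$ begins with $w$.

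Let $\widetilde U_N$ be the union of the rectangles $R_j\times O_w$ over all $j$ and all words $w$ whose digit in place $\langle N,j\rangle$ is $1$. Then $\widetilde\Omega=[1,2]^{k+1}\setminus\bigcap_N\widetilde U_N$ is an effective $F_\sigma$ set. Put $d_k=d_{\widetilde\Omega}$.

Any $F_\sigma$ set $\Omega\subset[1,2]^k$ equals $[1,2]^k\setminus\bigcap_NU_N$ for some open sets $U_N$. Set $b_{\langle N,j\rangle}=1$ exactly when $R_j\subset U_N$. Then $\Omega=\{p:(p,\omega(b))\in\widetilde\Omega\}$. Apply Proposition \ref{Peff} to $\widetilde\Omega$ and fix $p_{k+1,1}=\omega(b)$. This gives (b).
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
We use a single machine for all pairs $\Omega_0,\Omega_1$. The first instruction of a pass sets one counter to $N_0$ and all others to $0$. The machine then decodes $N_0$ as a finite list of boxes and examines each of them.

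By compactness, we can choose $N_0$ so that the cores of these boxes cover $\psi(\Omega_0)$ and the boxes are disjoint from $\psi(\Omega_1)$. Let $M$ exceed all counter values that occur in a pass. In the circuit, replace $v$ by the constant $8^{-M}$. Only the constants $8^{-N_0}$ and $8^{-M}$ depend on $\Omega_0,\Omega_1$. So Proposition \ref{P2} applies in a dimension that depends only on $k$.

Let $p\in\Omega_1$, and let $x^*$ code the beginning of a pass. All passes have the same finite length. The first instruction of a pass erases earlier errors in the counters, and each load erases those in the probes. For small $\gamma$, every orbit as in Proposition \ref{P2}(ii) therefore follows the run, with errors $O(\gamma)$ in the counters and, at each test, in the probes. It is safe by \eqref{box} and \eqref{ok}.

Let $p\in\Omega_0$, and suppose that for every $\gamma>0$ some orbit with $e_n\le\gamma$ is not doomed. Discard initial segments and take a subsequential limit as $\gamma\to0$. Since $F$ is continuous, we obtain an orbit with $e_n=0$ and $\ok(x_n)\ge1/4$ for all $n$. By \eqref{ok}, its control bits and counter coordinates avoid $[1/4,3/4]$, so one instruction is selected at each step.

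From time $1$ on, all counter coordinates are at least $8^{-M}$. Each full round of a loop replaces the coordinate $u$ of its counter by $[8u]$, and does not otherwise change it. So the loop ends after at most $M+1$ rounds. By induction on the structure of the program, the orbit reaches the beginning of a pass. That pass is executed exactly, and it examines a box with $\psi(p)$ in its core. Then $\ok=0$, a contradiction. So the hypothesis of Proposition \ref{P2}(i) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We use two consequences of cell decomposition in an o-minimal structure \cite[Chapters 3 and 4]{vdD}. A definable null set is nowhere dense. The members of a definable family have a bounded number of connected components.

Suppose that a definable set $\mathcal C$ agrees with $\Ext$ almost everywhere, and let $\mathcal C^*$ be the interior of its closure. Then $\mathcal C^*$ is definable. It contains the interior of $\Ext$ and is disjoint from the interior of $\Sur$. Apply Theorem \ref{T2} with $k=1$ to two interlacing sets of $n$ points each. Some line parallel to the $p_{11}$-axis then meets $\mathcal C^*$ in at least $n$ components. Since $n$ is arbitrary, this is impossible. The last assertion follows because the real exponential field is o-minimal \cite{Wilkie}.
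\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}
Fix a $\Pi^0_2$-complete set $Q=\{n\ge1:\forall u\,\exists v\,R(n,u,v)\}$. For $N=\langle n,u\rangle$, enumerate an open set $U_N$ as follows. List all rational open intervals that do not contain $1+1/n$. If a $v$ with $R(n,u,v)$ is ever found, also list $(0,3)$. Then
\[
[1,2]\setminus\bigcap_NU_N=\{1+1/n:n\notin Q\}.
\]
Proposition \ref{Peff} gives $d_*$ and $\pi$. Neither a $\Pi^0_2$-complete set nor its complement is computably enumerable, which proves the last assertion.
\end{proof}

\section{Appendix}\label{S4}

Irreducibility for $d=2$ is proved in \cite{XYZ} by a test function. For general $d$ we use Hopf's barrier.

\begin{lemma}\label{Lirr}
From every initial state, the solution of \eqref{sde} visits each nonempty open subset of $(0,\infty)^d$ before $\tau$ with positive probability.
\end{lemma}

\begin{proof}
Let the closed ball with centre $z$ and radius $R$ lie in $(0,\infty)^d$, and let $0<r<R$. Put $u=x-z$ and $g(x)=\exp\{-b|u|^2\}$, with $b\ge1$. We estimate $\mathcal Lg/g$ for $r\le|u|\le R$.

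The drift contributes at least $-Cb$, and $g''_{ii}/g=4b^2u_i^2-2b$. The jump part in coordinate $i$ is $a_{i3}x_i^{p_{i3}+\alpha_i}$ times
\[
\int_0^\infty(\e^q-1+2bu_iy)\,\mu_i(\dd y),\qquad q=-2bu_iy-by^2 .
\]
The range $y>1$ contributes at least $-Cb$. For $y\le1$, the integrand equals $(\e^q-1-q)-by^2$, and its first part is nonnegative. For $y\le1/b$ we have $|q|\le2R+1$, so
\[
\e^q-1-q\ge cq^2\ge c(2b^2u_i^2y^2-b^2y^4).
\]
The integral is thus at least $cb^{\alpha_i}u_i^2-Cb$. Since $a_{i2}+a_{i3}>0$ and $\alpha_i>1$, for large $b$ the function $\mathcal Lg$ has a positive lower bound on the annulus.

Start at $x$ with $r<|x-z|<R$, and let $T$ be the exit time from the open annulus. By Dynkin's formula, $\EE T<\infty$ and $\EE g(X(T))\ge g(x)>\e^{-bR^2}$. Hence $|X(T)-z|\le r$ with positive probability. The lemma follows by applying the strong Markov property along a finite chain of such balls.
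\end{proof}

\begin{lemma}\label{Lusc}
Fix the coefficients and the initial state. On the set of exponents with one vulnerable population, $\PP\{\tau<\infty\}$ is a lower semicontinuous function of $\pi$.
\end{lemma}

\begin{proof}
Fix $\pi$. For $i<d$, the drift and the bracket of $\log X_i$ have bounded densities while $\max_jX_j$ is bounded. So $X_i(\tau-)>0$ on $\{\tau<\infty\}$. If all $\theta_{dj}\ge1$, the same holds for $i=d$. Then $\tau=\infty$ almost surely and there is nothing to prove. Assume therefore that $\theta_{dj}<1$ for some $j$. Put
\[
O_{c,b}:=\{x\in(0,\infty)^d:x_d<b,\ x_j>c,\ \max_ix_i<1/c\}.
\]
On $\{\tau<\infty\}$ there is a random $c>0$ such that $X$ visits $O_{c,b}$ before $\tau$ for every $b>0$.

Solutions of Lipschitz equations driven by the same semimartingales depend continuously on the coefficients, uniformly on compact time intervals in probability \cite[Chapter V]{Pro}. By localization, the probability of visiting a given open set before $\tau$ is lower semicontinuous in $\pi$. By the strong Markov property, it remains to prove the following for each fixed $c$: as $b\to0$, $\PP_x\{\tau<\infty\}\to1$ uniformly over $x\in O_{c,b}$ and over admissible exponents near $\pi$.

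Choose $\rho>0$ with $\rho+\theta_{dj}<1$ near $\pi$. Let $T$ be the minimum of $\tau$ and the first time at which $X_d\ge1$, or $X_j\le c/2$, or $\max_iX_i\ge M$. Before $T$,
\[
\mathcal Lx_d^\rho\le-\rho\,\eta_{dj}x_d^{\rho+\theta_{dj}-1}x_j^{\kappa_{dj}}\le-c_1<0,
\]
so $\EE T\le b^\rho/c_1$. By the maximal inequality, the first and third alternatives have total probability at most $b+d/(cM)$. The drift and bracket of $\log X_j$ have densities bounded by $C_M$ before $T$. So the probability that the second alternative occurs at a time $T\le h$ is at most some $\phi_M(h)$, where $\phi_M(h)\to0$ as $h\to0$. Hence
\[
\PP_x\{\tau>h\}\le\frac{b^\rho}{c_1h}+b+\frac{d}{cM}+\phi_M(h).
\]
Take $M$ large, then $h$ small, and then $b$ small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} G. P. Andrade, R. Frongillo and G. Piliouras, No-regret learning in games is Turing complete. arXiv:2202.11871.

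\bibitem{BK} B. Baeumer and C. Kresin, Undecidability of stationarity for signed ReLU Hawkes processes. arXiv:2612.04766.

\bibitem{BCW} J. Bausch, T. S. Cubitt and J. D. Watson, Uncomputability of phase diagrams. \emph{Nature Commun.} 12 (2021), 452.

\bibitem{BEK} A. Bernard and A. El Kharroubi, R\'egulations d\'eterministes et stochastiques dans le premier ``orthant'' de $\mathbb R^n$. \emph{Stochastics Stochastics Rep.} 34 (1991), 149--167.

\bibitem{BBKPT} V. D. Blondel, O. Bournez, P. Koiran, C. H. Papadimitriou and J. N. Tsitsiklis, Deciding stability and mortality of piecewise affine dynamical systems. \emph{Theoret. Comput. Sci.} 255 (2001), 687--696.

\bibitem{Bra} M. S. Branicky, Universal computation and other capabilities of hybrid and continuous dynamical systems. \emph{Theoret. Comput. Sci.} 138 (1995), 67--100.

\bibitem{Chen} M.-F. Chen, \emph{From Markov Chains to Non-Equilibrium Particle Systems}, 2nd ed. World Scientific, 2004.

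\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}. Cambridge Univ. Press, 1998.

\bibitem{Gam} D. Gamarnik, On deciding stability of constrained homogeneous random walks and queueing systems. \emph{Math. Oper. Res.} 27 (2002), 272--293.

\bibitem{GK} D. Gamarnik and D. Katz, Stability of Skorokhod problem is undecidable. arXiv:1007.1694.

\bibitem{Grey} D. R. Grey, Asymptotic behaviour of continuous time, continuous state-space branching processes. \emph{J. Appl. Probab.} 11 (1974), 669--677.

\bibitem{Hoop} P. K. Hooper, The undecidability of the Turing machine immortality problem. \emph{J. Symbolic Logic} 31 (1966), 219--234.

\bibitem{JXXY} L. Ji, J. Xiong, W. Xu and X. Yang, Extinction and extinguishment properties for a nonlinear predator-prey branching model. arXiv:2608.30178.

\bibitem{Korda} M. Korda, Lyapunov stability of polynomial vector fields is undecidable. arXiv:2609.22058.

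\bibitem{LYZ} P.-S. Li, X. Yang and X. Zhou, A general continuous-state nonlinear branching process. \emph{Ann. Appl. Probab.} 29 (2019), 2523--2555.

\bibitem{MYZ} S. Ma, X. Yang and X. Zhou, Boundary behaviors for a class of continuous-state nonlinear branching processes in critical cases. \emph{Electron. Commun. Probab.} 26 (2021).

\bibitem{MR} A. R. Meyer and D. M. Ritchie, The complexity of loop programs. \emph{Proc. 22nd ACM National Conference} (1967), 465--469.

\bibitem{Pro} P. E. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer, 2005.

\bibitem{RXYZ} Y.-X. Ren, J. Xiong, X. Yang and X. Zhou, On the extinction-extinguishing dichotomy for a stochastic Lotka-Volterra type population dynamical system. \emph{Stochastic Process. Appl.} 150 (2022), 50--90.

\bibitem{Wilkie} A. J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.} 9 (1996), 1051--1094.

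\bibitem{XYZ} J. Xiong, X. Yang and X. Zhou, Extinction behaviour for competing continuous-state population dynamics. \emph{Stochastic Process. Appl.} (2026); arXiv:2412.00376.

\bibitem{XYZ2} J. Xiong, X. Yang and X. Zhou, Extinction behaviour for mutually enhancing continuous-state population dynamics. arXiv:2603.16190.

\bibitem{XYZ3} J. Xiong, X. Yang and X. Zhou, Behaviors near infinity for mutually enhancing continuous-state population dynamics. arXiv:2609.25626.

\end{thebibliography}

\end{document}
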